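\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of Fino's theorem on symmetric correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
R.\,Fino showed that Vishik's highest elementary class on an orthogonal grassmannian is rational exactly when a certain symmetric cycle on a power of the quadric is rational. We give a short proof by writing this cycle as a determinant. The argument covers all the elementary classes and also works with integral coefficients.
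\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a field $F$ of any characteristic, a non-degenerate quadratic form $q$ on an $F$-vector space $V$ of dimension $n+2$, and an extension $K/F$ over which $q$ splits. Write $X\subset\PP(V)$ for the smooth quadric $q=0$ and put $d=[n/2]$. For an $F$-variety $Y$, a class in the Chow group $\CH(Y_K)$ is \textit{rational} if it comes from $\CH(Y)$, and likewise modulo $2$.

For $0\leq i\leq d$, let $G_i$ be the grassmannian of projective $i$-planes contained in $X$. The variety $\mathcal{F}(0,i)$ of pairs formed by such a plane and one of its points has two projections
\[X\xleftarrow{\;p_i\;}\mathcal{F}(0,i)\xrightarrow{\;\pi_i\;}G_i,\]
and to a class $a$ on $X_K$ we attach the class
\[Z^i(a):=\pi_{i*}\,p_i^*(a)\]
on $(G_i)_K$. Let $l_m\in\CH_m(X_K)$ be the class of an $m$-plane. The reductions modulo $2$ of the $Z^i(l_m)$ are the \textit{elementary classes} of A.\,Vishik, whose \textit{Elementary Discrete Invariant} \cite{uINV} records which of them are rational. The highest one on $G_i$ is $z^i_{n-i}:=Z^i(l_0)\ (\mathrm{mod}\ 2)$.

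Now let $h\in\CH^1(X)$ be the hyperplane class, and let $\rho_i\in\CH(X_K^{i+1})$ be the sum of the $(i+1)!$ external products obtained by permuting the factors of
\[1\times h\times\cdots\times h^{i-1}\times l_0.\]
Our purpose is to give a simpler proof of the following result of R.\,Fino \cite[Theorem 1.1]{sym}.

\begin{thm}[\textbf{Main Theorem}]\label{main}
For every $0\leq i\leq d$, the rationality of $z^i_{n-i}$ is equivalent to that of $\rho_i\ (\mathrm{mod}\ 2)$.
\end{thm}

Let $\Lambda$ be either $\ZZ/2\ZZ$ or $\ZZ$, and write $A(Y)=\CH(Y)\otimes\Lambda$. Number the factors of $X^{i+1}$ from $0$ to $i$. For $a\in A(X_K)$, denote by $a_s$ the pull-back of $a$ from the factor $s$, and set
\[\delta_i(a):=\det\begin{pmatrix}
1&h_0&\cdots&h_0^{i-1}&a_0\\
\vdots&\vdots&&\vdots&\vdots\\
1&h_i&\cdots&h_i^{i-1}&a_i
\end{pmatrix}\in A(X_K^{i+1}),\]
so that $\delta_0(a)=a$. Modulo $2$ one has $\delta_i(l_0)=\rho_i$. Theorem \ref{main} is therefore the case $\Lambda=\ZZ/2\ZZ$, $a=l_0$ of the next statement, which is the one we prove.

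\begin{thm}\label{general}
Let $0\leq i\leq d$ and $a\in A(X_K)$. Then $Z^i(a)$ is rational if and only if $\delta_i(a)$ is rational.
\end{thm}

The case $\Lambda=\ZZ/2\ZZ$, $a=l_m$ is the main theorem of Fino's later paper \cite[Theorem 1.2]{ncf}. That paper already has a short proof of the ``if'' part, which we reuse. The difficulty lies in the ``only if'' part. Both \cite{sym} and \cite{ncf} obtain it by computing the image of the elementary class in $X_K^{i+1}$, through a descending induction along $G_d,G_{d-1},\dots,G_i$. The computation needs intersection numbers on $G_d$, Vishik's relations between classes on consecutive grassmannians, a formula for the Chern classes of the tautological bundles, and auxiliary rational cycles as correction terms.

We use none of these, nor the description of the ring $\CH(X_K)$. We show instead that the rationality of a class on $X_K^{i+1}$ can be tested by restricting it to tuples of points lying in a common plane of $X$ and by pushing it forward to $X_K^i$ (Proposition \ref{criterion}). For $\delta_i(a)$, the first test is a column operation and the second is an expansion along a row.

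The test is an elementary relative of the motivic decomposition \cite[Corollary 91.8]{EKM}, which Fino cites as the reason to expect a result like Theorem \ref{main}. We prove it directly, from two classical ideas. One is the affine bundle underlying the decompositions of isotropic quadrics and flag varieties due to M.\,Rost \cite{Rost} and N.\,Karpenko \cite{Kar}. The other is to let a decomposition of the diagonal act on cycles, as in \cite{BS}.

Section 2 establishes the test. Sections 3 and 4 treat the ``only if'' and ``if'' parts respectively.

\section{Materials}

From now on $i\in\{0,\dots,d\}$ is fixed and $M:=X^{i+1}$. Subvarieties are closed and integral. On smooth projective $F$-varieties, rationality is preserved by products, and by pull-backs and push-forwards along $F$-morphisms. Hence it is preserved by the action of correspondences defined over $F$.

\subsection{Rational cycles on powers of quadrics}

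We shall use two basic facts \cite[Propositions 1.8 and 1.9]{Ful}. The first is localization: for $T$ closed in $Y$, the sequence $\CH(T)\to\CH(Y)\to\CH(Y\setminus T)\to0$ is exact. The second is that the pull-back along a Zariski locally trivial fibration in affine spaces is surjective on Chow groups.

\begin{lemma}\label{quadric}
Let $E/F$ be a field extension and $U\subset V_E$ a totally isotropic vector subspace of dimension $m\geq1$. The group $\CH(X_E)$ is generated by $1,h,\dots,h^{m-1}$ and the classes of subvarieties of $X_E\cap\PP(U^\perp)$.
\end{lemma}

\begin{proof}
Complete $U$ to a hyperbolic subspace. This gives coordinates $(u,v,w)$ on $V_E$ in which
\[q=u_1v_1+\dots+u_mv_m+q'(w)\quad\text{and}\quad U^\perp=\{v=0\}.\]
Consider the linear projection $X_E\setminus\PP(U^\perp)\to\PP^{m-1}_E$, $[u:v:w]\mapsto[v]$. Over the chart $v_t=1$, the equation $q=0$ just expresses $u_t$ in terms of the other coordinates, so the projection is a locally trivial fibration in affine spaces. Thus $1,h,\dots,h^{m-1}$ generate $\CH(X_E\setminus\PP(U^\perp))$, and localization finishes the proof.
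\end{proof}

For $0\leq j\leq i$, let
\[Y_j:=\{(L,x_0,\dots,x_i)\mid x_0,\dots,x_i\in L\}\subset G_j\times M\]
be the fiber product of $i+1$ copies of $\mathcal{F}(0,j)$ over $G_j$. It is smooth and projective, with projections $f_j:Y_j\to M$ and $g_j:Y_j\to G_j$. Let $r_s:M\to X^i$ be the projection which forgets $x_s$.

\begin{lemma}\label{generators}
The group $\CH(M\times M)$ is generated by the classes
\begin{itemize}
\item[(a)] $(f_j\times\Id_M)_*(\alpha)$, with $0\leq j\leq i$ and $\alpha\in\CH(Y_j\times M)$;
\item[(b)] $(h_s^k\times1)\cdot(r_s\times\Id_M)^*(\beta)$, with $0\leq k<s\leq i$ and $\beta\in\CH(X^i\times M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be the subgroup which they generate, and let $x_0,\dots,x_i$ be the coordinates on the first copy of $M$. We prove the following assertion for $s=i+1,i,\dots,1$ in turn:
\begin{quote}
if $x_0,\dots,x_{s-1}$ are pairwise orthogonal on a subvariety $C\subset M\times M$, then $[C]\in B$.
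\end{quote}
For $s=1$ the condition is empty, so this gives the lemma.

Suppose $s=i+1$. At the generic point of $C$, the points $x_0,\dots,x_i$ span a $j$-plane contained in $X_{F(C)}$, for some $j\leq i$. So the generic point lifts to an $F(C)$-point of $Y_j\times M$, whose closure maps birationally onto $C$. Hence $[C]$ is of type (a).

Suppose $s\leq i$. Let $S$ be the image of $C$ under $r_s\times\Id_M$, so that $C\subset X\times S$, with $x_s$ the coordinate on $X$. We argue by induction on $\dim S$. Over $E=F(S)$, the points $x_0,\dots,x_{s-1}$ span a totally isotropic subspace $U\subset V_E$ of dimension at most $s$. By Lemma \ref{quadric}, the class of the generic fiber of $C\to S$ can be written in $\CH(X_E)$ as
\[\sum_{k<s}\lambda_kh^k+\sum_t\mu_t[D_t],\]
with integers $\lambda_k,\mu_t$ and subvarieties $D_t\subset X_E\cap\PP(U^\perp)$. This rational equivalence involves finitely many subvarieties and functions, so it extends over a dense open subset $S^\circ\subset S$. By localization,
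\[[C]=\sum_{k<s}\lambda_k\,h^k\times[S]+\sum_t\mu_t[\overline{D_t}]+\varepsilon\quad\text{in }\CH(X\times S),\]
where $\varepsilon$ is supported on $X\times(S\setminus S^\circ)$. Push this identity forward to $M\times M$. The classes $h^k\times[S]$ are of type (b). On each closure $\overline{D_t}$ the points $x_0,\dots,x_s$ are pairwise orthogonal, so $[\overline{D_t}]\in B$ by the assertion for $s+1$. Finally, $\varepsilon$ is zero if $\dim S=0$, and otherwise lies in $B$ by the induction on $\dim S$.
\end{proof}

\begin{prop}\label{criterion}
A class $\gamma\in A(M_K)$ is rational provided that all the classes
\[f_j^*(\gamma)\quad(0\leq j\leq i)\qquad\text{and}\qquad r_{s*}(h_s^k\cdot\gamma)\quad(0\leq k<s\leq i)\]
are rational.
\end{prop}

\begin{proof}
By the projection formula, the correspondences (a) and (b) of Lemma \ref{generators} send $\gamma$ to
\[(\alpha_K)_*\bigl(f_j^*(\gamma)\bigr)\qquad\text{and}\qquad(\beta_K)_*\bigl(r_{s*}(h_s^k\cdot\gamma)\bigr)\]
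respectively. These classes are rational, since $\alpha$ and $\beta$ are defined over $F$. The class of the diagonal of $M$ is a sum of such correspondences, and it sends $\gamma$ to $\gamma$.
\end{proof}

\subsection{Cycles on orthogonal flag varieties}

The morphism $\pi_j$ is the projective bundle of the tautological vector bundle of rank $j+1$ on $G_j$, and $c_1(\mathcal{O}(1))=p_j^*(h)$. Therefore \cite[Proposition 3.1(a)]{Ful}
\begin{equation}\label{segre}
Z^j(h^k)=0\quad\text{for }k<j,\qquad Z^j(h^j)=1.
\end{equation}
By the projective bundle theorem \cite[Theorem 3.3(b)]{Ful}, for each $a\in A(X_K)$ there are classes $b_0,\dots,b_j\in A((G_j)_K)$ such that
\begin{equation}\label{bundle}
p_j^*(a)=\sum_{k=0}^j\pi_j^*(b_k)\cdot p_j^*(h^k).
\end{equation}
Applying $\pi_{j*}$ and \eqref{segre} shows that $b_j=Z^j(a)$.

\section{Proof of the first part of Main Theorem}

We evaluate the classes of Proposition \ref{criterion} for $\gamma=\delta_i(a)$. Below, $\deg:A(X_K)\to\Lambda$ is the push-forward to $\operatorname{Spec}K$, which vanishes on cycles of positive dimension.

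\begin{prop}\label{values}
For every $a\in A(X_K)$, the following identities hold:
\begin{itemize}
\item[(i)] $f_j^*\delta_i(a)=0$ for $0\leq j<i$;
\item[(ii)] $f_i^*\delta_i(a)=g_i^*Z^i(a)\cdot f_i^*\delta_i(h^i)$;
\item[(iii)] $r_{s*}(h_s^k\cdot\delta_i(a))=\pm\deg(h^ka)\,\delta_{i-1}(h^{i-1})$ for $0\leq k<s\leq i$.
\end{itemize}
\end{prop}

\begin{proof}
Let $j\leq i$. Pulling \eqref{bundle} back along the $i+1$ projections $Y_j\to\mathcal{F}(0,j)$ gives
\[f_j^*(a_s)=\sum_{k=0}^jg_j^*(b_k)\cdot f_j^*(h_s^k)\qquad(0\leq s\leq i).\]
The coefficients $g_j^*(b_k)$ do not depend on $s$. Since a determinant is linear in its last column,
\[f_j^*\delta_i(a)=\sum_{k=0}^jg_j^*(b_k)\cdot f_j^*\delta_i(h^k).\]
For $k<i$, the determinant $\delta_i(h^k)$ has two equal columns and vanishes. This proves (i) and (ii).

For (iii), expand $\delta_i(a)$ along the row $s$. Each term is, up to sign, the external product of a class $e\in\{1,h,\dots,h^{i-1},a\}$ on the factor $s$ and a minor on the other factors. Multiplying by $h_s^k$ and applying $r_{s*}$ turns this product into $\deg(h^ke)$ times the minor. For $e=h^m$ with $m<i$, the degree is zero because $k+m\leq2i-2<n$. For $e=a$, the minor is $\delta_{i-1}(h^{i-1})$.
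\end{proof}

\begin{cor}\label{first}
If $Z^i(a)$ is rational, then so is $\delta_i(a)$.
\end{cor}

\begin{proof}
The determinants $\delta_i(h^i)$ and $\delta_{i-1}(h^{i-1})$ are polynomials in hyperplane classes, hence rational. So all the classes in Proposition \ref{values} are rational, and Proposition \ref{criterion} applies.
\end{proof}

\section{Proof of the second part of Main Theorem}

The argument of this section is Fino's \cite[Proposition 3.13]{ncf}, rewritten with determinants. As noted in \cite{sym}, the case of $\rho_1$ goes back to the proof of \cite[Theorem 4.4]{sov}.

\begin{prop}\label{second}
If $\delta_i(a)$ is rational, then so is $Z^i(a)$.
\end{prop}

\begin{proof}
The variety $Y_i$ is a fiber power of $\mathcal{F}(0,i)$ over $G_i$. By flat base change and the projection formula, $g_{i*}f_i^*$ therefore sends an external product of $i+1$ classes on $X_K$ to the product of their images under $Z^i$. Hence the rational class
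\[g_{i*}f_i^*\bigl((h^i\times h^{i-1}\times\cdots\times1)\cdot\delta_i(a)\bigr)\]
is the determinant of the matrix whose row $s$, for $0\leq s\leq i$, is
\[\bigl(Z^i(h^{i-s}),\ Z^i(h^{i-s+1}),\ \dots,\ Z^i(h^{2i-s-1}),\ Z^i(h^{i-s}a)\bigr).\]
By \eqref{segre}, this matrix is upper triangular with diagonal $1,\dots,1,Z^i(a)$. Its determinant is $Z^i(a)$.
\end{proof}

Corollary \ref{first} and Proposition \ref{second} prove Theorem \ref{general}, and with it Theorem \ref{main}.

\begin{rem}
Theorem \ref{main} remains true without reducing modulo $2$. Indeed, for $i\geq1$ the integral class $\rho_i-\delta_i(l_0)$ is a sum of permutations of $1\times h\times\cdots\times h^{i-1}\times2l_0$, which is rational because $2l_0=h^n$. By Theorem \ref{general} with $\Lambda=\ZZ$, the class $Z^i(l_0)$ is thus rational exactly when $\rho_i$ is.
\end{rem}

\end{document}
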